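\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title{Zariski's Theorem for line arrangements without triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the multiple points of a complex line arrangement span no triangle, then the fundamental group of the complement is an explicit subgroup of a product of free groups, read off from the intersection lattice. More generally, the commutator subgroup of an arrangement group is the direct product of the commutator subgroups of combinatorially defined blocks. Hence the combinatorics and the $1$-marked group determine each other as soon as each block is nice. We also extend the equivalence of combinatorics, group and topological type to lattices whose realization spaces have arbitrarily many components. Finally, we show that in general the $1$-marked group does not determine the homeomorphism type of the complement.
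\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{H_0,\dots,H_n\}$ be an ordered arrangement of lines in the complex projective plane $\PP^2$. We write $L(\A)$ for its intersection lattice, $M(\A)$ for its complement, and $\pi(\A)=\pi_1(M(\A))$. A singular point of $\A$ is a \emph{node} if it lies on exactly two lines, and a \emph{multiple point} otherwise. By a theorem going back to Zariski \cite{Z}, $\pi(\A)$ is abelian precisely when there is no multiple point.

Choudary, Dimca and Papadima obtained the following analog. In it, $\A\approx\B$ means that an orientation-preserving homeomorphism of $\PP^2$ carries each line of $\A$ onto the line of $\B$ with the same index, preserving its orientation. The notation $\pi(\A)\approx_1\pi(\B)$ means that there is a \emph{$1$-marked} isomorphism, that is, one matching the homology classes of the meridians with the same index.

\begin{theorem}[{\cite[Theorem 1.6]{CDP}}]\label{thm:cdp}
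Suppose that $\B$ is nice in the sense of Jiang and Yau \cite{JY2}. For any line arrangement $\A$, the conditions below are equivalent:
\begin{itemize}
\item[\rm(i)] $L(\A)=L(\B)$;
\item[\rm(ii)] $\A\approx\B$;
\item[\rm(iii)] $M(\A)$ is homeomorphic to $M(\B)$;
\item[\rm(iv)] $\pi(\A)\approx_1\pi(\B)$.
\end{itemize}
\end{theorem}

Condition (iii) ignores the numbering, so implications starting from it are always understood up to renumbering the lines.

Several implications need no hypothesis: (ii) gives (iii) and (iv), (iii) gives (i) by \cite{JY1}, and (iv) gives (i) by \cite[Theorem 2.1]{CDP}. Niceness is used only to ensure that the \emph{realization space} of $\B$, the space of all ordered arrangements with lattice $L(\B)$, is connected. Randell's isotopy theorem \cite{Ra} then yields (i) $\Rightarrow$ (ii). The later extensions in \cite{WY,NY,GV} follow the same route, by finding more lattices with connected realization space. On the other hand, (i) does not imply (iv) in general \cite{Ry}.

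Two questions remain. How much of Theorem \ref{thm:cdp} survives without control of the realization space? Are the three topological conditions (ii)--(iv) equivalent for all arrangements? Our main result concerns the first question, and requires a definition.

\begin{definition}\label{def:block}
A \emph{block decomposition} of $\B$ is a family $\mathcal S$ of subarrangements, called \emph{blocks}, such that:
\begin{itemize}
\item[(B1)] the lines through any multiple point belong to a common block;
\item[(B2)] two distinct blocks share at most one line;
\item[(B3)] if any two of three given lines belong to a common block, then so do all three.
\end{itemize}
A \emph{triangle} of $\B$ is a triple of non-collinear multiple points which are pairwise joined by lines of $\B$.
\end{definition}

The finest block decomposition is found from the lattice: start with the pencils $\B_p$ of lines through the multiple points $p$, and merge blocks as long as (B2) or (B3) fails. No merging is needed exactly when $\B$ has no triangle. We denote commutator subgroups by a prime.

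\begin{theorem}\label{thm:main}
Let $\mathcal S$ be a block decomposition of a line arrangement $\B$.
\begin{itemize}
\item[\rm(1)] The natural map $\pi(\B)'\to\prod_{S\in\mathcal S}\pi(S)'$ is an isomorphism. Equivalently, $\pi(\B)$ is naturally isomorphic to the group of all
\[
(h,(g_S))\in H_1(M(\B),\Z)\times\prod_{S\in\mathcal S}\pi(S)
\]
such that $h$ and $g_S$ have the same image in $H_1(M(S),\Z)$ for each $S$.
\item[\rm(2)] Suppose that each block is nice or, more generally, has a connected realization space. Then, for every line arrangement $\A$,
\[
L(\A)=L(\B)\iff\pi(\A)\approx_1\pi(\B).
\]
\end{itemize}
\end{theorem}

With no blocks, part (1) is Zariski's theorem. With $\B$ as its only block, part (2) is the equivalence of (i) and (iv) in Theorem \ref{thm:cdp}. In general nothing is assumed about the realization space of $\B$ itself, which may be disconnected (Example \ref{ex:many}).

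\begin{corollary}\label{cor:free}
Let $\B$ be an arrangement of $n+1\ge3$ lines without triangles.
\begin{itemize}
\item[\rm(1)] The $1$-marked group $\pi(\B)$ and the lattice $L(\B)$ determine each other. The group embeds in $\Z^n\times\prod_p\FF_{m_p-1}$, where $p$ runs over the multiple points, $m_p=|\B_p|$, and $\FF_k$ is free of rank $k$. In particular, it is linear and residually nilpotent.
\item[\rm(2)] If $\B$ is not a pencil, its Milnor fiber $F$ has $H_1(F,\Z)\cong\Z^n$, with trivial monodromy.
\item[\rm(3)] Suppose that, for each $H\in\B$, the incidence graph of the other lines and the multiple points off $H$ is connected, and stays connected when any one line is deleted from it. Then an arbitrary arrangement $\A$ satisfies $\pi(\A)\cong\pi(\B)$, as abstract groups, if and only if $L(\A)=L(\B)$ after renumbering.
\end{itemize}
\end{corollary}

Part (3) is the unmarked equivalence called ideal in the introduction of \cite{CDP}. It is false without a connectivity hypothesis, by an example of Falk \cite{Fa}.

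\begin{example}
Let $k,d\ge3$. Embed $(\PP^1)^d$ by the Segre map, take the $dk^{d-1}$ axis-parallel lines of a grid with $k^d$ points, and project generically to $\PP^2$. The multiple points are the images of the grid points, so there is no triangle, and the hypothesis of (3) holds as well. Every line carries $k$ multiple points, so the arrangement is not inductively connected in the sense of \cite{NY}. For large $k$ the incidence conditions outnumber the parameters.
\end{example}

Theorem \ref{thm:main} contains the product theorem of Oka and Sakamoto \cite{OkS} in the case of lines, and Fan's theorem \cite{Fan} on arrangements whose graph of multiple points is a forest. Some graphs with cycles were treated, for real arrangements, in \cite{EGT,FG}. The map to a product of free groups was studied by Cohen, Falk and Randell \cite{CFR}. They determined its image and gave a criterion for injectivity, which presupposes generators adapted to the multiple points. Cohen and Falk \cite{CF} proved injectivity for $K_4$-free graphic arrangements.

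Arrangements without triangles are decomposable in the sense of \cite{PS}, because in the holonomy Lie algebra a line off a multiple point commutes with all but at most one of the lines through it. Their nilpotent quotients were therefore known to be combinatorial \cite{PoS}. Suciu \cite[Question 7.13]{Su} asks whether the group of a decomposable arrangement is combinatorial, and also whether it is residually nilpotent. Corollary \ref{cor:free} answers both questions when there is no triangle. For recent results on the complex monodromy of the Milnor fiber, see \cite{XYZ}.

Our next result extends the whole of Theorem \ref{thm:cdp}.

\begin{definition}
Let $\B$ be the disjoint union of subarrangements $\B_1,\dots,\B_r$, and let $o_j$ be a singular point of $\B_j$. Call a multiple point of $\B$ a \emph{link} if its lines do not all belong to one $\B_j$. We say that $\B$ is \emph{linked from} $\B_1,\dots,\B_r$ if no line contains two links, each link lies on at most one line of each $\B_j$, and every line of $\B_j$ through a link passes through $o_j$.
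\end{definition}

\begin{theorem}\label{thm:linked}
If $\B$ is linked from arrangements with connected realization spaces, then conditions {\rm(i)--(iv)} are equivalent for every $\A$. The realization space of such a $\B$ can have arbitrarily many components.
\end{theorem}

The case $r=1$ contains Theorem \ref{thm:cdp} and the extensions cited above. Homeomorphic arrangements lying in different equisingular families are discussed in \cite{RS}, where the examples are pairs of complex conjugates. The components exhibited here are not related by conjugation.

The answer to the second question is negative. Let $\varphi$ be Euler's function.

\begin{theorem}\label{thm:counter}
For each $m\ge5$ there are $\varphi(m)/2$ arrangements of $4m+4$ lines which have the same lattice and $1$-marked isomorphic groups, but pairwise non-homeomorphic complements. Thus {\rm(iv)} implies neither {\rm(ii)} nor {\rm(iii)}.
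\end{theorem}

Guerville-Ball\'e \cite{G1,G2} constructed lattice-isomorphic arrangements with isomorphic groups and different topology. His isomorphisms come from moving a triple point from one line to another, and are not $1$-marked. Roots of unity were used to separate curves with equal groups in \cite{ACM}.

Section \ref{sec:comm} proves a commutation theorem for meridians, from which Theorem \ref{thm:main} and Corollary \ref{cor:free} are deduced in Section \ref{sec:groups}. Theorems \ref{thm:linked} and \ref{thm:counter} are proved in Sections \ref{sec:linked} and \ref{sec:counter}.

\begin{remark}
We do not know whether (i) implies (ii) for all arrangements without triangles, and we do not settle Suciu's questions for all decomposable arrangements.
\end{remark}

\section{Commuting meridians}\label{sec:comm}

Fix an arrangement $\A$ with a block decomposition, and refer to lines by their indices. Two distinct lines are \emph{neighbors} if some block contains both, and \emph{independent} otherwise. Independent lines meet in a node, by (B1). From (B2) and (B3) we get:
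\begin{itemize}
\item[(N1)] a line outside a block has at most one neighbor in that block;
\item[(N2)] two distinct common neighbors of an independent pair are independent.
\end{itemize}
Choose a general line $H_\infty$, and set $X=M(\A)\setminus H_\infty\subset\C^2$ and $G=\pi_1(X)$. A \emph{meridian} of $H_a$ is any element of $G$ conjugate to a small positive loop around $H_a$. Everything rests on the next statement.

\begin{theorem}\label{thm:comm}
If $a$ and $b$ are independent, then every meridian of $H_a$ commutes with every meridian of $H_b$.
\end{theorem}

We examine a shortest path joining two meridians that fail to commute. The idea of shortening such paths is reminiscent of the Morse-theoretic treatment of cords in knot complements \cite{CELN}.

\subsection{The set-up}
Choose affine coordinates in which $H_a$ has equation $y=y_a(x)=s_ax+t_a$. A \emph{fiber} is a vertical line, with the Euclidean metric of the coordinate $y$. It is \emph{singular} if it contains a singular point of $\A$, and \emph{regular} otherwise. We may assume the following.
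\begin{itemize}
\item[(G1)] $|s_a-s_c|\ne|s_b-s_c|$ whenever $a,b,c$ are distinct.
\item[(G2)] A singular fiber contains only one singular point, and any three distinct points of the arrangement on it form a non-degenerate, non-isosceles Euclidean triangle.
\end{itemize}
Indeed, let $O\in H_\infty$ be the common point of the fibers. We need $O$ to avoid finitely many lines, and certain cross-ratios, of $O$ with three points on a line through $O$, to be non-real and not of modulus one. As $O$ moves along such a line, this excludes finitely many circles. So almost every flag $(O,H_\infty)$ will do.

By (G1), for distinct $a,b,c$ the functions of $x$
\begin{equation}\label{eq:len}
|y_a-y_b|\qquad\text{and}\qquad|y_a-y_c|+|y_c-y_b|
\end{equation}
have non-zero gradient wherever none of their terms vanishes.

\subsection{Polygons}
Let $\widetilde X$ be the universal cover, with $G$ acting on the left. For $z\in\C^2$, take a ball $B$ about $z$ meeting only the lines through $z$. A \emph{lift} $\tilde z$ of $z$ is a component of the preimage of $B\cap X$; the radius of $B$ is immaterial. Its stabilizer $G_{\tilde z}$ is an image of the local group $\pi_1(B\cap X)$. The images of the local meridians are the \emph{meridians at} $\tilde z$, and they generate $G_{\tilde z}$. If $z$ is not a multiple point, then $G_{\tilde z}$ is abelian and each line through $z$ has exactly one meridian at $\tilde z$.

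A \emph{polygon over $x$} consists of lifts $\tilde z_0,\dots,\tilde z_r$ of points in the fiber over $x$, together with lifts $e_i\subset\widetilde X$ of the open segments $(z_{i-1},z_i)$. These segments are required to lie in $X$, and $e_i$ must run from $\tilde z_{i-1}$ to $\tilde z_i$. The length is $\sum|z_i-z_{i-1}|$. A \emph{corner} is an interior vertex where the projected path does not go straight on; turning back counts as a corner.

The polygon \emph{joins} $\alpha$ to $\beta$ if these are meridians at $\tilde z_0$ and $\tilde z_r$. It is \emph{bad} if it joins non-commuting meridians $\alpha,\beta$ of independent lines $H_a,H_b$. We keep these four letters for the data of a bad polygon. A bad polygon has positive length, since the group of a node is abelian.

We use two operations. The first is \emph{twisting}: for $g\in G_{\tilde z_i}$, apply $g$ to the part after $\tilde z_i$. This gives a polygon of the same length joining $\alpha$ to $g\beta g^{-1}$. One may twist the part before $\tilde z_i$ instead. The second is \emph{cutting a corner}: a short segment across a corner $z_i$ lies in $X$, and lifts to a path from $e_i$ to $ge_{i+1}$ for some $g\in G_{\tilde z_i}$. Thus some twist at a given corner can be strictly shortened within its fiber.

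The fundamental group of a regular fiber maps onto $G$, so any two meridians are joined by a polygon over any regular $x$. Pulling the polygon taut, we may assume without increasing its length that all vertices lie on the arrangement. The lengths of such polygons form a discrete set. Hence, if Theorem \ref{thm:comm} fails, there is a shortest bad polygon over each regular $x$.

\begin{lemma}\label{lem:trick}
Let $\alpha,\beta,g,h$ be elements of a group, and put $\alpha'=g\alpha g^{-1}$ and $\beta'=h\beta h^{-1}$. Suppose that $[\alpha',\beta]=[\alpha,\beta']=[\alpha',\beta']=1$, and that $h$ commutes with $g$ and with $\alpha^{-1}g\alpha$. Then $[\alpha,\beta]=1$.
\end{lemma}

\begin{proof}
The element $\gamma=\alpha^{-1}\alpha'=(\alpha^{-1}g\alpha)g^{-1}$ commutes with $h$ and $\beta'$, hence with $\beta$. So does $\alpha=\alpha'\gamma^{-1}$.
\end{proof}

\begin{lemma}\label{lem:corner}
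Let $x$ be regular, and let $P$ be a shortest bad polygon over $x$, with all vertices on the arrangement. Then every corner of $P$ lies on a common neighbor of $a$ and $b$, and there is at most one corner.
\end{lemma}

\begin{proof}
Consider a corner on $H_c$, with meridian $\mu$. If $c$ is not a common neighbor, it is independent of $a$ or of $b$. The two parts of $P$ are shorter than $P$, so $\mu$ commutes with $\alpha$ or with $\beta$. Every twist at this corner is then bad, and one of them can be shortened. This contradiction proves the first claim.

Suppose there are at least two corners. Let $l$ be the length of the part before the first corner. Reversing $P$ if necessary, we may assume that the part after the last corner has length at least $l$. The first two corners are distinct points of the fiber, so they lie on distinct lines $H_c,H_d$, which are independent by (N2). Let $\mu,\nu$ be the meridians at these corners, and let $l'$ be the distance between them.

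Choose $g\in\langle\mu\rangle$ so that twisting the initial part by $g$ allows the first corner to be cut. Choose $h\in\langle\nu\rangle$ so that twisting the final part by $h$ allows the second corner to be cut. After either twist, or both, the polygon can be shortened. This gives the three relations in Lemma \ref{lem:trick}. Also $[\mu,\nu]=1$, since $l'$ is less than the length of $P$.

Finally, $\alpha$ fixes $\tilde z_0$. We may therefore run backwards along the $\alpha^{-1}$-translate of the initial part, and then follow $P$ up to its second corner. This polygon joins $\alpha^{-1}\mu\alpha$ to $\nu$, and its length $2l+l'$ is at most that of $P$. If these two meridians did not commute, it would be a shortest bad polygon from $H_c$ to $H_d$ with a corner on $H_c$, contrary to the first claim. So Lemma \ref{lem:trick} gives $[\alpha,\beta]=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comm}}
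Assume that bad polygons exist, and let $R$ be the infimum of their lengths over all regular fibers. Then \emph{no polygon of length less than $R$ is bad}, even in a singular fiber. Indeed, such a polygon can be moved to a nearby regular fiber, keeping $\alpha$ and $\beta$ and changing the length arbitrarily little. At a singular vertex $q$ this is possible because loops in a nearby fiber generate the local group, and a homothety centered at $q$ makes the required connecting paths as short as we wish.

\medskip
\noindent\textbf{Step 1: a bad polygon of length $R$.}
Take shortest bad polygons $P_k$ over regular points $x_k$, with lengths tending to $R$. By Lemma \ref{lem:corner}, after passing to a subsequence all these lengths are values of one function \eqref{eq:len}, with fixed $a,b$ and, in the second case, a fixed common neighbor $c$. This function is proper, so we may assume that $x_k\to x_0$.

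Subdivide the limiting broken line at all points of the arrangement lying on it, and take small disjoint balls about these points. For large $k$, the parts of $P_k$ inside the balls determine lifts of the vertices, and the remaining parts determine lifts of the edges. We obtain a polygon $P$ over $x_0$, of length $R$, joining the same meridians $\alpha,\beta$ as $P_k$. It has at most one corner, and this corner lies on $H_c$. We shall show that $\alpha$ and $\beta$ commute.

\medskip
\noindent\textbf{Step 2: the case where no interior vertex is singular.}
The ends $z_0,z_r$ cannot both be multiple points, since they would coincide by (G2), while $a$ and $b$ meet in a node. We may assume that $z_0$ is not a multiple point. Then $\alpha$ is the only meridian of $H_a$ at $\tilde z_0$.

Let $d$ be any line through $z_r$ which is independent of $a$; for example, $d=b$. For $x$ near $x_0$, consider the broken line over $x$ whose vertices lie on $H_a$, on the lines through the interior vertices of $P$, and on $H_d$. Its length $\Lambda_d(x)$ is smooth near $x_0$, and $\Lambda_d(x_0)=R$. Omitting the straight vertices gives a function of the form \eqref{eq:len}, which is smooth at $x_0$, is at most $\Lambda_d$, and agrees with it at $x_0$. Therefore $\Lambda_d$ has non-zero differential at $x_0$.

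Only the last edge depends on $d$. If $u\in\C$ is the unit vector pointing from $z_r$ to $z_{r-1}$, the differential thus has the form
\[
\xi\longmapsto\operatorname{Re}\big(\bar u\,(\sigma-s_d)\,\xi\big),
\]
where $\sigma\in\C$ does not depend on $d$, and $\sigma\ne s_d$. Choose $\sigma_1$ close to $\sigma$ and on no real line through two slopes. Put $\xi_d=u/(s_d-\sigma_1)$. For small $\epsilon>0$, the broken line over $x_0+\epsilon\xi_d$ has length less than $R$. After subdividing if necessary, it lifts to a polygon close to $P$, which joins $\alpha$ to a meridian $\beta_d$ of $H_d$ at $\tilde z_r$. Hence $[\alpha,\beta_d]=1$.

If $z_r$ is not a multiple point, then $\beta_b=\beta$ and we are done. Otherwise, write $z_r=(x_0,y_0)$. The map $(x,y)\mapsto(y-y_0)/(x-x_0)$ identifies the local group modulo its center with the fundamental group of $\PP^1$ minus the slopes of the lines through $z_r$. A base point on the last edge of $P$ maps to $\infty$. The last edge over $x_0+\epsilon\xi_d$ maps to a long segment starting at $s_d$, whose direction tends to that of $u/\xi_d=s_d-\sigma_1$. So $\beta_d$ corresponds to the loop around $s_d$ along the ray pointing away from $\sigma_1$.

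These rays are pairwise disjoint. By (N2), all lines through $z_r$ except at most one are independent of $a$. Consequently the $\beta_d$ and the center generate $G_{\tilde z_r}$. Thus $\beta$ is conjugate to $\beta_b$ by an element commuting with $\alpha$, and $[\alpha,\beta]=1$.

\medskip
\noindent\textbf{Step 3: the case of a singular interior vertex $q$.}
By (G2) there are no straight vertices. So $P$ has three distinct vertices $z_0,q,z_2$, and $q\in H_c$ is the only singular one. Put
\[
W=\{g\in G_{\tilde q}\ :\ [\alpha,g\beta g^{-1}]=1\}.
\]
We must show that $1\in W$.

Let $d$ be a line through $q$. Since \eqref{eq:len} has non-zero gradient, there is a regular $x$ near $x_0$ over which the broken line with vertices on $H_a,H_d,H_b$ has length less than $R$. Lift it so that it begins close to $e_1$. It then ends close to $g_de_2$ for some $g_d\in G_{\tilde q}$. Twisting at the vertex on $H_d$, we get
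\begin{equation}\label{eq:coset}
\langle\mu_d\rangle\,g_d\subset W
\end{equation}
for some meridian $\mu_d$ of $H_d$ at $\tilde q$.

Each edge of $P$ is shorter than $R$. So if $d$ is independent of $a$, all its meridians at $\tilde q$ commute with $\alpha$. If $d$ is independent of $b$, they commute with all $G_{\tilde q}$-conjugates of $\beta$. In both cases $W$ is stable under left multiplication by these meridians and their inverses.

Suppose first that $c$ is the only common neighbor of $a$ and $b$ through $q$. The meridians of the other lines generate a normal subgroup $N$ of $G_{\tilde q}$, with $G_{\tilde q}=N\langle\mu_c\rangle$ and $NW=W$. By \eqref{eq:coset}, $W=G_{\tilde q}$.

Otherwise, (N2) shows that $q$ is the node of two independent lines $c,d$. Then $G_{\tilde q}$ is abelian and generated by $\mu_c,\mu_d$. By \eqref{eq:coset} there are $h\in\langle\mu_d\rangle$ and $g\in\langle\mu_c\rangle$ with $\langle\mu_c\rangle h\subset W$ and $\langle\mu_d\rangle g^{-1}\subset W$. In particular $g^{-1},h,g^{-1}h\in W$, and these are the three relations of Lemma \ref{lem:trick}. By (G2) and symmetry we may assume $|z_0-q|<|q-z_2|$. The polygon formed by $\alpha^{-1}e_1$, reversed, and $e_1$ is then shorter than $R$, and it joins $\alpha^{-1}\mu_c\alpha$ to $\mu_d$. These elements therefore commute, and Lemma \ref{lem:trick} gives $[\alpha,\beta]=1$.

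In all cases we have contradicted the choice of $\alpha$ and $\beta$. \qed

\section{Combinatorics and groups}\label{sec:groups}

\subsection{Proof of Theorem \ref{thm:main}}
For a subarrangement $S\subset\B$, let $G(S)$ be the group of its complement in $\C^2=\PP^2\setminus H_\infty$. The kernel of $G(S)\to\pi(S)$ is generated by the meridian of $H_\infty$, which is central and has infinite order in homology. Thus $G(S)'\cong\pi(S)'$, and we may work with the affine groups.

Let $\FF$ be the fundamental group of a regular fiber, free on meridians $x_a$, and let $\FF_S$ be the free group on the $x_a$ with $a\in S$. Let $\widehat G$ be the quotient of $\FF$ in which the normal closures of $x_a$ and $x_b$ commute for all independent $a,b$. For a block $S$, deleting the letters outside $S$ defines a retraction $r_S\colon\widehat G\to\FF_S$. So $\FF_S$ is a subgroup of $\widehat G$.

Let $a,b\in S$ be distinct, and let $k\notin S$. By (N1), one of $a,b$ is independent of $k$. Hence $x_k$ commutes in $\widehat G$ with all conjugates of $[x_a,x_b]$. It follows that $x_k$ centralizes $\FF_S'$, so that $\FF_S'$ is normal in $\widehat G$. Modulo these normal subgroups all generators commute. Moreover, $r_S$ kills $\FF_T'$ for $T\ne S$, by (B2). Therefore
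\begin{equation}\label{eq:hat}
(r_S)_S\colon\ \widehat G'\longrightarrow\prod_{S\in\mathcal S}\FF_S'
\end{equation}
is an isomorphism.

By the Zariski--van Kampen theorem, $G(\B)$ is the quotient of $\FF$ by relators $[\mu_i,\mu_1\cdots\mu_m]$ attached to the singular points $p$. Here $\mu_1,\dots,\mu_m$ are conjugates of the generators indexed by the lines through $p$. The images of these relators under $r_S$ define $G(S)$.

By Theorem \ref{thm:comm}, $G(\B)$ is also the quotient of $\widehat G$ by these relators. A relator at $p$ is killed by $r_S$ unless $S$ contains two lines through $p$, and this happens for at most one block. So each relator lies in a single factor $\FF_S'$ of \eqref{eq:hat}, and its normal closure in $\widehat G$ equals its normal closure in $\FF_S$. Passing to the quotient gives $G(\B)'\cong\prod_SG(S)'$. The second form of (1) follows, since both groups in it are extensions of $H_1(M(\B),\Z)$ by $\prod_S\pi(S)'$.

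For (2), suppose $L(\A)=L(\B)$. The same index sets form a block decomposition of $\A$. Corresponding blocks are lattice-isotopic, so their groups are $1$-marked isomorphic by \cite{Ra}. The description in (1) now gives $\pi(\A)\approx_1\pi(\B)$. The converse is \cite[Theorem 2.1]{CDP}. \qed

\subsection{Proof of Corollary \ref{cor:free}}\label{sub:cor}
Take the pencils $\B_p$ as blocks. Their realization spaces are connected and $\pi(\B_p)\cong\FF_{m_p-1}$, which gives (1).

Write $\pi(\B)'=\prod_pD_p$, with $D_p\cong\pi(\B_p)'$. If $\gamma_a$ are meridians of distinct lines through $p$ whose images generate $\pi(\B_p)$, then
\begin{equation}\label{eq:Dp}
\langle\gamma_a\rangle'=D_p,
\end{equation}
because the group generated by the $\gamma_a$ has cyclic image in every other $\pi(\B_q)$.

For (2), recall that $K=\pi_1(F)$ is the kernel of the map $\pi(\B)\to\Z/(n+1)$ sending each meridian to $1$. Given $p$, choose a line missing $p$, with meridian $\gamma$. By (N1) we can take the $\gamma_a$ in \eqref{eq:Dp} on lines independent of this one, so that they commute with $\gamma$. Then $D_p=\langle\gamma_a\gamma^{-1}\rangle'\subset K'$. Thus $K'=\pi(\B)'$, and $H_1(F,\Z)$ is a subgroup of finite index in $H_1(M(\B),\Z)$, on which the deck transformations act trivially.

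For (3), only the direct implication remains. For any arrangement, identify $H^1(M,\Q)$ with the space of vectors $(\lambda_a)$ of sum zero. The cup product on it vanishes on the same tensors as that of the group. By the Orlik--Solomon theorem \cite{OT}, $\lambda\cup\mu=0$ if and only if, at each singular point, the vectors $v_a=(\lambda_a,\mu_a)$ of the incident lines are all parallel or have sum zero.

For a multiple point $p$, let $V_p$ be the subspace of vectors supported on the lines through $p$. The criterion shows that $V_p$ is a maximal isotropic subspace. Distinct $V_p$ intersect trivially, and the kernel of the cup product is $\bigoplus_p\bigwedge^2V_p$.

For $\B$ there are no other maximal isotropic subspaces of dimension at least two. Indeed, let $\lambda,\mu$ be linearly independent with $\lambda\cup\mu=0$. Two lines with non-parallel vectors meet at a multiple point, where a third direction occurs. Three lines with three different directions must be concurrent, as there is no triangle. So all lines with $v_a\ne0$ pass through one point.

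An isomorphism of groups therefore matches each $V_q$ of $\A$ with some $V_p$ of $\B$. By the description of the kernel, this is a bijection between the multiple points. Both arrangements have $n+1$ lines.

Fix $H\in\B$. By hypothesis the $V_p$ with $p\notin H$ span the hyperplane $\{\lambda_H=0\}$. They cannot be split into two non-empty families with independent spans. Otherwise, regard the connected components of the two families as sets of lines. Counting dimensions shows that these sets are glued along lines in the pattern of a tree, and a shared line would disconnect the incidence graph.

Hence the corresponding points of $\A$ form a connected family. Their span has dimension $n-1$, so they involve exactly $n$ lines and miss one line $H^*$. The isomorphism thus matches $\{\lambda_H=0\}$ with $\{\lambda_{H^*}=0\}$. So $H\mapsto H^*$ is a bijection preserving incidence with the multiple points. \qed

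\section{Linked arrangements}\label{sec:linked}

\subsection{Proof of the equivalence in Theorem \ref{thm:linked}}
It suffices to prove (i) $\Rightarrow$ (ii). We deform $\A$ to $\B$ through configurations of smooth spheres which need not be lines.

Fix a point $o$ and a line $\Sigma$ missing it. Regard $\PP^2\setminus\{o\}$ as a complex line bundle with zero section $\Sigma$. Multiplication by $\epsilon\in\C^*$ in this bundle is a projective transformation. A \emph{frame} consists of the following data, for $j=1,\dots,r$:
\begin{itemize}
\item a realization $\CC_j$ of $L(\B_j)$ with its distinguished point at $o$;
\item a smooth bundle automorphism $\Phi_j$ covering an orientation-preserving diffeomorphism of $\Sigma$, extended by $\Phi_j(o)=o$;
\item an element $g_j\in\mathrm{PGL}_3(\C)$.
\end{itemize}
It also includes, for each link, a point $q\in\PP^2$ different from the centers $g_j(o)$. We require that, whenever a line of $\B_j$ contains a link, $g_j\Phi_j$ sends the corresponding line of $\CC_j$ to a line through the corresponding point $q$.

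A frame and a number $\epsilon$ give the oriented spheres $g_j\Phi_j(\epsilon\,\CC_j)$. Those coming from lines through $o$ are straight lines through $g_j(o)$, which we call \emph{spokes}. As $\epsilon\to0$, the others converge in the $C^1$ sense to $\Sigma_j=g_j(\Sigma)$, and their mutual intersections converge to finitely many points of $\Sigma_j$. Call the frame \emph{general} if the spokes and the lines $\Sigma_j$ have no incidences beyond those imposed, and if these finitely many points lie on no spoke or line $\Sigma_k$ with index $k\ne j$.

For a general frame and small $\epsilon$, the spheres have the incidences of $\B$. Along a smooth path of general frames, $\epsilon$ can be chosen uniformly. Near each singular point the family is then diffeomorphic to a family of pencils with a fixed number of lines. By Thom's first isotopy lemma, the oriented topological type is constant along the path.

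Failure of generality has real codimension two in the positions of the centers, the links, the remaining spokes and the $\Sigma_j$, all of which can be perturbed. So any path between general frames can be made general.

An arrangement $\A$ with $L(\A)=L(\B)$ arises from a general frame with $\Phi_j=\mathrm{id}$ and $\epsilon=1$, on choosing the $\Sigma_j$ generically. Its lattice is unchanged for all but finitely many $\epsilon\in\C^*$, so small $\epsilon$ gives the same topological type. It remains to prove that the space of frames is connected.

The spaces of choices for the $\CC_j$ are connected by hypothesis, and so is the space of admissible choices for the $g_j$ and the points $q$. Along paths in these spaces, the $\Phi_j$ can be carried along by isotopy extension. We may thus assume that two given frames differ only in the $\Phi_j$. Since every map $\Sigma\to\C^*$ is null-homotopic, the remaining obstruction lies in the product, over $j$, of the pure mapping class groups of the pencils at $g_j(o)$, marked by the spokes through links.

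We show that loops of the points $q$ realize this whole product. Move all these points onto an auxiliary line $\ell$, with general centers off $\ell$, so that each pencil is identified with $\ell$. Fix $j$, two links $q,q'$ on lines of $\B_j$, and an arc in $\ell$ joining them and missing the other links. Slide $q$ along the arc until it is close to $q'$. Next let it describe a small loop in $\PP^2$ near $q'$, which winds once around the line joining $q'$ to $g_j(o)$ and zero times around the lines joining $q'$ to the other centers. Finally slide $q$ back.

In the $j$-th pencil this produces the full twist along the arc, and in the other pencils it is trivial. Such twists generate the pure mapping class group. \qed

The following example completes the proof of Theorem \ref{thm:linked}. It uses the two-fold ambiguity in recovering plane points from three central projections, which is familiar in computer vision \cite{QK}.

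\begin{example}\label{ex:many}
Let $o_1,o_2,o_3$ be the coordinate points, and let $q_1,\dots,q_7$ be general rational points. The functions $u_1=y/z$, $u_2=z/x$, $u_3=x/y$ are coordinates on the three pencils. Concurrency is expressed by the trilinear equation $u_1u_2u_3=1$. Up to a scalar, this is the only trilinear equation satisfied by the seven triples coming from the $q_l$.

Starting from four general lines and repeatedly joining singular points, one reaches every rational point and line (von Staudt). So for each $j$ there is an arrangement, determined up to projectivity by its lattice, having seven singular points on one of its lines with coordinates $u_j(q_l)$. Place it generically, subject to these points lying on the lines $o_jq_l$. This creates no further incidences: its position relative to $o_j$ may be chosen generically, and it may then be moved by the projectivities fixing every line through $o_j$.

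Let $\B_j$ consist of this arrangement and the seven lines $o_jq_l$. Its realization space is open in $\PP^2\times\mathrm{PGL}_3(\C)$, hence connected. The union $\B$ is linked from $\B_1,\B_2,\B_3$.

In any realization of $L(\B)$, the three pencils have unique coordinates taking the prescribed values on their seven lines. In these coordinates concurrency is again $u_1u_2u_3=1$. The line $o_1o_2$ belongs to the first two pencils and is concurrent with every member of the third, so it has $(u_1,u_2)=(\infty,0)$ or $(0,\infty)$. This alternative is locally constant and invariant under complex conjugation. The first case occurs for $\B$. The second occurs when the $q_l$ are replaced by their images under $(x:y:z)\mapsto(1/x:1/y:1/z)$.

A union of $k$ general translates of $\B$ is again linked, and its realization space has at least $2^k$ components. It also satisfies the hypothesis of Theorem \ref{thm:main}(2), with the translates of the $\B_j$ and the pencils at the links as blocks.
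\end{example}

\section{Equal $1$-marked groups and different complements}\label{sec:counter}

\subsection{The construction}
Let $U_j$, $j\in\Z/4$, be four general lines, and let $Z_j$ be a general line through $q_j=U_j\cap U_{j+1}$. These eight lines form an arrangement $\A_0$ without triangles, whose blocks we take to be the four pencils $(\A_0)_{q_j}$.

Choose non-singular points $p_j\in U_j$ of $\A_0$. Let $\phi_j$ be the projectivity from the pencil at $p_j$ to the pencil at $p_{j+1}$ which matches lines meeting on $Z_j$. Then $h=\phi_4\phi_3\phi_2\phi_1$ fixes $U_1$.

The map $h$ is conjugate to the composite of the central projections $Z_{j-1}\to Z_j$ from the points $p_j$. The derivative of the $j$-th projection at $q_{j-1}$, as a function of $p_j$, is a projective coordinate on $U_j$ with its zero at $q_j$ and its pole at $q_{j-1}$. So, given a primitive $m$-th root of unity $\zeta$, we can choose the $p_j$ so that $h$ has multiplier $\zeta$ at $U_1$. Then $h$ has order $m$.

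Take a line $V_1\ne U_1$ through $p_1$, very close to $U_1$, and put $V_{i+1}=\phi_i(V_i)$. This sequence has period $4m$. Define
\[
\A_\zeta=\{V_1,\dots,V_{4m},Z_1,\dots,Z_4\}.
\]
The \emph{cable} of $U_j$ consists of the $m$ lines $V_i$ through $p_j$, and the cable of $Z_j$ is $Z_j$ itself. As the cables are thin, the multiple points are the four points $p_j$ and the $4m$ triple points $V_i\cap V_{i+1}\cap Z_i$. So $L(\A_\zeta)$ does not depend on $\zeta$.

This arrangement has triangles, and Theorem \ref{thm:main} does not apply to its pencils. Nevertheless the conclusion holds.

\begin{lemma}\label{lem:neck}
For $\A=\A_\zeta$, the natural map $\pi(\A)'\to\prod_p\pi(\A_p)'$ is an isomorphism, where $p$ runs over the multiple points.
\end{lemma}

\begin{proof}
Let $E$ be the complement of a regular neighborhood of $\A_0$ containing the cables, so that $\pi_1(E)=\pi(\A_0)$. Let $\Delta$ be a small disc transverse to a line $H\in\A_0$ at a general point, with boundary in $E$, and join it to the base point by a path in $E$. The image of $\pi_1(\Delta\cap M(\A))$ in $\pi(\A)$ is called a \emph{cable subgroup} of $H$. It does not change when $\Delta$ slides along $H$. Sliding $\Delta$ close to $p_j$ shows that a cable subgroup of $U_j$ is an image of the local group at $p_j$. In particular, the class of $\partial\Delta$ is central in it.

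\medskip
\noindent\emph{Cable subgroups of independent lines commute.}
Let $H_a,H_b\in\A_0$ be independent, and work with a base point near their node. Let $C_a\subset\pi(\A_0)$ be the image of the fundamental group of the normal circle bundle over the non-singular part of $H_a$, and define $C_b$ likewise. We claim that $\pi(\A_0)=C_aC_b$.

If $q_j\notin H_a$, two of the lines through $q_j$ meet $H_a$ in nodes. Projection from $q_j$ identifies $H_a$ with the pencil, so $C_a$ contains meridians of these two lines whose images generate the group of the pencil. By \eqref{eq:Dp}, $C_a\supset D_{q_j}$. Each $q_j$ is off $H_a$ or off $H_b$, so $C_aC_b=C_a\,\pi(\A_0)'\,C_b$.

In homology, $C_a$ contains the meridians of $H_a$ and of the lines independent of it, as well as the sum of the meridians at each multiple point of $H_a$. The same holds for $b$. If $c$ is a common neighbor, the third line through $H_a\cap H_c$ is independent of $b$. So $C_a$ and $C_b$ generate $H_1$, and the claim follows.

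Near the node, $M(\A)$ is a product, so the two cable subgroups there commute. They are normalized by $C_a$ and $C_b$ respectively. All other cable subgroups of these lines are $\pi_1(E)$-conjugates of them. By the claim, any two of these commute as well.

\medskip
\noindent\emph{The group near $q_j$.}
Use coordinates on the two pencils as local coordinates $(x,y)$ at $q_j$, with $Z_j=\{x=y\}$. In a bidisc of radius $2\rho$, the complement is
\[
\{(x,y)\ :\ x\notin T,\ y\notin T,\ x\ne y\},
\]
where $T$ is a set of $m$ points very close to $0$. Let $\Gamma_j$ be the image of its fundamental group in $\pi(\A)$, with base point $(-\rho,\rho)$.

Let $\Delta$ be the disc of radius $\rho/2$. Let $J\subset\Gamma_j$ come from the loops of $x$ in $\Delta\setminus T$, joined to $-\rho$ along the real axis, with $y=\rho$. Define $K$ symmetrically. These are cable subgroups of $U_j$ and $U_{j+1}$. Let $w_J,w_K$ be their central boundary elements.

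Both coordinate projections are fiber bundles. Hence $\Gamma_j$ is generated by $J$, $K$ and a meridian of $Z_j$. Moreover, each of $J$ and $K$ generates a normal subgroup of $\Gamma_j$ together with a cable subgroup of $Z_j$.

Let $\delta$ be the class of the loop $e^{i\theta}(-\rho,\rho)$. The elements $\delta,w_J,w_K$ generate the image of the local group of $\A_0$, so $\Gamma_j=\langle J,K,\delta\rangle$. The loop $\delta$ can be pushed into $(\Delta\setminus T)\times\{|y|=\rho\}$, so it acts on $J$ as $w_J$ does, that is, trivially. The same holds for $K$. Thus $\delta$ is central in $\Gamma_j$.

Choose generators $b_t$ of $K$, for $t\in T$, along disjoint arcs in $\Delta$ from $\rho/2$ to the points $t$. Choose generators $a_t$ of $J$ similarly. The element $b_t$ commutes with the loops of $x$ which avoid its arc. These loops include a meridian of each $s\ne t$, and together with $w_J$ they generate $J$. So $b_t$ centralizes $J'$, and therefore commutes with $a_s$ for $s\ne t$. By symmetry,
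\[
[K,J']=[J,K']=1,\qquad[a_s,b_t]=1\quad(s\ne t).
\]
In particular, $J'$ and $K'$ are normal in $\Gamma_j$.

Put $Q_t=\langle a_t,b_t\rangle'$. For $s\ne t$, the element $a_s$ commutes with every $a_t^kb_ta_t^{-k}$, because $a_t^{-k}a_sa_t^k\in a_sJ'$. So $a_s$ centralizes $Q_t$, and so does $b_s$ by symmetry. Hence $Q_t$ is normal in $\Gamma_j$. The quotient of $\Gamma_j$ by $J'$, $K'$ and all the $Q_t$ is abelian.

\medskip
\noindent\emph{The whole group.}
By Zariski's theorem on sections, $\pi(\A)$ is generated by the loops in a general line. Take this line close to $U_j$ and crossing it near $q_j$. We find that $\pi(\A)$ is generated by $\Gamma_j$ and one cable subgroup for each of the five lines of $\A_0$ missing $q_j$. Two of these subgroups lie in a conjugate of $\Gamma_{j-1}$ which shares the cable subgroup $J$ with $\Gamma_j$. The other three belong to lines independent of $U_j$. It follows that $J'$ is normal in $\pi(\A)$.

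Each of the five lines is independent of $Z_j$ and of one of $U_j,U_{j+1}$. The group $Q_t$ lies in both normal subgroups of $\Gamma_j$ mentioned above. So all five cable subgroups centralize $Q_t$, and $Q_t$ is normal in $\pi(\A)$.

Divide by the groups $J'$ and $Q_t$, for all $j$ and $t$. Every $\Gamma_j$ becomes abelian, and the same generating sets show that every cable subgroup becomes central. So $\pi(\A)'$ is the product of these normal subgroups.

The group $J'$ maps isomorphically onto $\pi(\A_{p_j})'$, since $J$ is an image of the local group at $p_j$. In the free group of the triple point $(t,t)$, the elements $a_t,b_t$ have the same images as $w_J,w_K$, and these form a basis. So $Q_t$ maps isomorphically onto the commutator subgroup of that free group. In every other $\pi(\A_p)$, the groups $J$ and $\langle a_t,b_t\rangle$ have cyclic image. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:rot}
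Let $\mu_m$ be the group of $m$-th roots of unity, acting on $\PP^1\setminus\mu_m$ by rotations, and put $\FF=\pi_1(\PP^1\setminus\mu_m)$. Let $\zeta,\eta$ be generators of $\mu_m$. Suppose that an automorphism of $\FF$ permutes the conjugacy classes of peripheral subgroups and conjugates the outer action of $\zeta$ to that of $\eta$. Then $\eta=\zeta^{\pm1}$.
\end{lemma}

\begin{proof}
The preimage of $\mu_m\subset\operatorname{Out}(\FF)$ in $\operatorname{Aut}(\FF)$ is the orbifold group of the quotient, namely $\langle a,b\mid a^m,b^m\rangle$. The peripheral subgroups of $\FF$ are the conjugates of $\langle ab\rangle$ in this group.

The given automorphism extends to the orbifold group. It permutes the two conjugacy classes of maximal finite subgroups, so on the abelianization $(\Z/m)^2$ it preserves or exchanges the two factors. It also sends $a+b$ to $\pm(a+b)$. Hence it acts by $\pm1$ on $\mu_m=(\Z/m)^2/\langle a+b\rangle$.
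\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
By Lemma \ref{lem:neck}, $\pi(\A_\zeta)$ has the description given in Theorem \ref{thm:main}(1), with the pencils in place of the blocks. This description depends only on the lattice. So all the groups $\pi(\A_\zeta)$ are $1$-marked isomorphic.

Suppose that $M(\A_\zeta)$ and $M(\A_\eta)$ are homeomorphic. Each is the interior of a compact manifold with connected boundary. The homeomorphism induces an isomorphism between the fundamental groups at infinity, which are the groups of these boundaries. It is compatible, up to conjugation, with the maps to $\pi(\A_\zeta)$ and $\pi(\A_\eta)$.

Each boundary is a graph manifold, with one piece for each line and each multiple point. Every piece is the product of a circle with a sphere having at least three holes. The fiber of the piece of a line is its meridian, and the fibers of adjacent pieces generate the group of their common torus. By Waldhausen's theorems \cite{W1,W2}, an isomorphism between the groups of two such manifolds is induced by a homeomorphism preserving the pieces and their fibrations. The use of these theorems for arrangements goes back to \cite{JY1}.

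The pieces have $3$ boundary tori for the triple points, $m$ for the points $p_j$, and $3m+3$ for the lines. So the induced bijection of pieces permutes the $p_j$, their cables, and the $Z_j$, and it preserves or reverses their cyclic order.

The isomorphism $\pi(\A_\zeta)\to\pi(\A_\eta)$ therefore sends meridians to meridians or their inverses. The kernel of the map to the free group of the pencil at $p_j$ is generated by the meridians of the lines missing $p_j$. We thus obtain isomorphisms between the free groups of corresponding pencils, and these preserve peripheral subgroups.

The group of the piece of $Z_j$ maps onto the free groups at both $p_j$ and $p_{j+1}$. The two maps differ by $(\phi_j)_*$, up to an inner automorphism. Consequently our isomorphisms intertwine the projectivities $\phi_j$, or their inverses if the cyclic order is reversed.

Going once around the cycle, we obtain an automorphism as in Lemma \ref{lem:rot} which conjugates the rotation by $\zeta$ to the rotation by $\eta^{\pm1}$. Hence $\eta=\zeta^{\pm1}$. Choosing one root from each pair $\{\zeta,\zeta^{-1}\}$ gives $\varphi(m)/2$ arrangements as required. \qed

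\end{document}
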